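\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbf E}
\newcommand{\lb}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}

\begin{document}
\begin{center}
{\Large\bf Asymptotics in the Szeg\H o minimum problem for an arbitrary measure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.}
We evaluate the $n\times n$ Toeplitz determinant of an arbitrary positive measure on the
unit circle, up to a factor $e^n$, in terms of the minimum of an explicit convex functional.
This gives the rate of decay of the prediction error outside the Szeg\H o class, with no
regularity assumptions, and answers a question of Borichev, Kononova, and Sodin.
We also find all rates which occur for $L^p$ densities, the rate for weights vanishing on a
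porous set, and the asymptotics of the norms of orthogonal polynomials for Minkowski's
question mark measure.

\section{Introduction}
Let $\mu\ne0$ be a finite positive measure on the unit circle $\T$, and let $m$ be Lebesgue
measure with $m(\T)=1$. The Toeplitz determinant of $\mu$ is
\be\label{D}
D_n(\mu)=\det\left(\int z^{j-k}d\mu\right)_{j,k=0}^{n-1}
=\frac1{n!}\int_{\T^n}|\Delta(z)|^2\prod_{j=1}^n d\mu(z_j),\qquad
\Delta(z)=\prod_{j<k}(z_j-z_k).
\ee
Denote by $e_n=e_n(\mu)$ the least $L^2(\mu)$-norm of a monic polynomial of degree $n$, and set
$\lb_n=-\ln e_n^2$. If $\mu$ has infinite support, the numbers $\lb_n$ are finite and
nondecreasing, and
\be\label{sum}
-\ln D_n(\mu)=\lb_0+\lb_1+\dots+\lb_{n-1}.
\ee
By the theorem of Szeg\H o, Verblunsky, and Kolmogorov (see, e.g., \cite{Simon}),
$\lb_n\to-\int\ln w\,dm$, where $w$ is the density of the absolutely continuous part of $\mu$.
When this integral diverges, i.e., outside the Szeg\H o class, the theorem says only that
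$\lb_n\to\infty$.

The speed of this growth is of interest in several subjects. In approximation theory, it
measures how fast polynomials become dense in $L^2(\mu)$. For a stationary sequence with
spectral measure $\mu$, $e_n$ is the error of the best linear prediction from $n$ past values.
In random matrix theory, if $d\mu=1_{\T\setminus A}\,dm$, then $D_n(\mu)$ is the probability that a
Haar distributed $n\times n$ unitary matrix has no eigenvalues in the set $A$.

The first rates were found by Rosenblatt \cite{R}, for a weight supported on an arc and for a
weight of Pollaczek type. See \cite{W} for the determinant on an arc, \cite{BGT} for extensions
of Rosenblatt's results, and \cite{LL} for smooth exponential weights on the line.
The theory of regular measures \cite{ST} treats general $\mu$, but it gives $\lb_n$ only up to $o(n)$.
Borichev, Kononova, and Sodin \cite[Question 1]{BKS1} asked for the rate of decay of
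$e_n(\mu)$ for a measure outside the Szeg\H o class. They found the order of $\lb_n$ for
certain weights with deep zeros, under regularity conditions, and in \cite{BKS2} they obtained
estimates for some classes of singular measures.

Here we treat all measures at once. Let $\psi$ be the continuous function on $[0,\infty)$ which
equals $k(k-1)$ at each integer $k$ and is linear between consecutive integers. It is convex and
vanishes on $[0,1]$. For a probability measure $\nu$ on $\T$, set
\be\label{W}
W_n(\nu)=\int_0^\pi\frac{dr}{4\sin^2(r/2)}\int_0^{2\pi}
\left[\psi\bigl(n\nu(A_{\theta,r})\bigr)-\psi\left(\frac{nr}{2\pi}\right)\right]d\theta,
\ee
where $A_{\theta,r}=\{e^{it}:\theta\le t<\theta+r\}$. The functional $W_n$ is convex, and it is
nonnegative by Jensen's inequality. Let $S(\nu|\mu)=\int\ln(d\nu/d\mu)\,d\nu$ be the relative
entropy, with $S=\infty$ if $\nu$ is not absolutely continuous w.r.t.\ $\mu$. Define
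\be\label{I}
I_n(\mu)=\inf_\nu\,[\,W_n(\nu)+nS(\nu|\mu)\,].
\ee
Here and below, $\nu$ runs over probability measures.

\medskip
\noindent{\bf Theorem 1.}
{\it For every finite positive measure $\mu\neq0$ on $\T$ and every $n\ge1$,
\be\label{main}
e^{-I_n(\mu)}\le D_n(\mu)\le\frac{n^n}{n!}\,e^{-I_n(\mu)}.
\ee
In particular, for every $\mu$ with infinite support outside the Szeg\H o class,
\be\label{mainas}
\ln D_n(\mu)=-I_n(\mu)\,(1+o(1)),\qquad n\to\infty.
\ee}

\noindent{\bf Remark 2.}
Since $n^n/n!\le e^n$, Theorem 1 determines the geometric mean of $e_0^2,\dots,e_{n-1}^2$ within
a factor $e$. For a general measure we do not claim this precision for an individual $e_n$.
However, (\ref{sum}), (\ref{main}), and monotonicity give
\[
\lb_n-\frac nk\le\frac{I_{n+k}(\mu)-I_n(\mu)}{k}\le\lb_{n+k}+1+\frac nk,\qquad n,k\ge1 .
\]
Letting $k/n\to0$ slowly, we obtain $\lb_n$, outside the Szeg\H o class, up to a factor $1+o(1)$
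and a shift of the index by $o(n)$. Monotonicity also gives the standard implication
\be\label{Taub}
-\ln D_n\sim F(n)\quad\Longrightarrow\quad\lb_n\sim sF(n)/n
\ee
for any regularly varying function $F$ of index $s\ge1$.
\medskip

If $\mu$ has a density in $L^p$, $p>1$, and we allow a constant factor, then $W_n$ can be
replaced by the logarithmic energy
\be\label{E}
E(\nu)=\iint\ln\frac1{|z-\ze|}\,d\nu(z)d\nu(\ze)=\sum_{k=1}^\infty\frac{|\nu_k|^2}{k},
\ee
where $\nu_k$ are the Fourier coefficients of $\nu$. In this case we obtain the order of each
$\lb_n$. Set
\be\label{La}
\Lambda_t(\mu)=\inf_\nu\,[\,tE(\nu)+S(\nu|\mu)\,],\qquad t>0.
\ee

\noindent{\bf Theorem 3.}
{\it Let $1<p\le\infty$ and $d\mu=w\,dm$ with $0<\|w\|_p\le1$. Set $c_p=(p-1)/(2p-1)$,
$c_\infty=1/2$. Then for all $n\ge1$,
\be\label{Lp}
c_p\Lambda_n(\mu)\le-\frac1n\ln D_n(\mu)\le\Lambda_n(\mu),\qquad
c_p\Lambda_n(\mu)\le\lb_n\le4\Lambda_n(\mu).
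\ee}

In particular, this gives the logarithm of the gap probability for random unitary matrices
within a factor $2$, for every measurable set and every $n$.

\medskip
\noindent{\bf Remark 4.}
Both constants in the estimate for $D_n$ are optimal. The upper one is attained by constant
weights. For the lower one, let $w=\de^{-1/p}$ on $\{|\arg z^n|<\pi\de\}$, and $w=0$ elsewhere.
The Toeplitz matrix is then diagonal, and $-n^{-1}\ln D_n=(1-1/p)\ln(1/\de)$. Any $\nu$ with
finite entropy satisfies $S(\nu|\mu)\ge(1-1/p)\ln(1/\de)$. It also satisfies
$nE(\nu)\ge\sum_k|\nu_{nk}|^2/k\ge-\ln(2\pi\de)$, because this sum is the energy of a
probability measure on an arc of length $2\pi\de$. Now let $\de\to0$. With $p=1$, the same
example shows that $W_n$ cannot be replaced by $n^2E$ in Theorem 1.
\medskip

The variational problems can be evaluated in cases left open by earlier methods.
Let $Z\subset\T$ be closed and nonempty, and let $d(z)$ be the arc-length distance from $z$ to $Z$.
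We call $Z$ {\it porous} if, for some $\alpha\in(0,1)$, every arc $I$ contains a subarc $I'$ of
length $\alpha|I|$ on which $d\ge\alpha|I|$. Finite sets and the ternary Cantor set are porous.
We write $a_n\asymp b_n$ if $C^{-1}a_n\le b_n\le Ca_n$ with $C$ independent of $n\ge1$.

\medskip
\noindent{\bf Theorem 5.}
{\it Let $Z$ be porous, let $h:(0,\infty)\to[0,\infty]$ be any nonincreasing function, and let
$d\mu=e^{-h(d)}dm\neq0$. Then
\be\label{J}
\lb_n\asymp J(n),\qquad\mbox{where}\quad J(t)=\int_\T\min\{h(d),\,1+td\}\,dm .
\ee
If, moreover, $J(t)\to\infty$ and $J(2t)/J(t)\to1$ as $t\to\infty$, then $\lb_n\sim J(n)$.}
\medskip

When $Z$ is a point, an equivalent form of (\ref{J}) was proved in \cite[Section 6.2]{BKS1}
under either of two regularity conditions on $h$. Theorem 5 shows that neither is needed.
For the ternary Cantor set, of dimension $\gamma=\ln2/\ln3$, and $h(r)=r^{-q}$ with
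$q>1-\gamma$, we obtain
\[
\lb_n\asymp n^{(q+\gamma-1)/(q+1)},
\]
whereas the upper bound of \cite[Section 3]{BKS1} has the larger exponent
$(q+\gamma-1)/(q+1-\gamma)$. For $q=1-\gamma$, the estimate $\lb_n\asymp\ln n$ (for large $n$) of
\cite[Section 6.1]{BKS1} is sharpened to the asymptotic equality $\lb_n\sim J(n)$.

By Verblunsky's theorem, every nondecreasing sequence is the sequence $\lb_n$ of some measure.
For densities in $L^p$ there is a restriction, and only one.

\medskip
\noindent{\bf Corollary 6.}
{\it Let $1<p\le\infty$, and let $a_n>0$. There is a weight $w$ with $0<\|w\|_p\le1$ for which
$\lb_n\asymp a_n$ if and only if $a_n\asymp a(n)$ for a positive concave function $a$ on
$(0,\infty)$.}
\medskip

Our last result concerns a singular measure. Minkowski's question mark measure $\omega$ is the
probability measure on $[0,1]$ under which the continued fraction digits $b_1,b_2,\dots$ are
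independent and take the value $j$ with probability $2^{-j}$. Let $\pi_n$ be its monic orthogonal
polynomials. After the numerical studies \cite{DV,M}, Mantica and Totik \cite{MT} proved
that $\omega$ is regular, i.e., that $\ln(4^n\|\pi_n\|)=o(n)$. We find the leading term.

\medskip
\noindent{\bf Theorem 7.}
{\it As $n\to\infty$,
\be\label{Mink}
\ln\left(4^n\|\pi_n\|_{L^2(\omega)}\right)=-3\left(\frac{\ln^22}{2}\right)^{1/3}n^{1/3}\,(1+o(1)).
\ee}

The proof of Theorem 1 joins two ideas from other fields. The first is that, in one dimension,
repelling particles with a prescribed mean density have the least energy when they sit at equally
spaced quantiles. This was proposed by Seidl \cite{Se} in density functional theory and proved, on
the line, by Colombo, De Pascale, and Di Marino \cite{CDD}. In Section 2 we derive the version we
need from Yamada's bound \cite{Y} for the second moment of an integer-valued random variable.
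The second idea is to apply Hadamard's inequality to the reproducing kernel. It is familiar in
optimal design \cite{KW}, and the factor $n^n/n!$ appears in a related way in \cite{N}.
We combine the two in Section 3.

In Section 4 we prove Theorem 3. The functional in (\ref{La}) is the mean-field free energy of a
log-gas (cf.\ \cite{AS}). One bound comes from the strong Szeg\H o theorem. The other comes
from a change of variables in (\ref{D}), a device used for smooth symbols by Johansson \cite{Jo}.
The point here is that the correction to the mean-field value has a sign, so no smoothness is
required. Section 5 contains the proofs of Theorem 5 and Corollary 6. In Section 6 we prove
Theorem 7, using an equilibrium measure computed in the Appendix.

\section{Connection with random configurations}
For a probability measure $\nu$, define its quantile function by
\[
\Theta(u)=\inf\{\theta\ge0:\ \nu\{e^{it}:0\le t\le\theta\}>u\},\quad0\le u<1,\qquad
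\Theta(u+1)=\Theta(u)+2\pi.
\]
It is nondecreasing, and $u\mapsto e^{i\Theta(u)}$ maps Lebesgue measure on $[0,1)$ to $\nu$.
The {\it quantile configuration} of $\nu$ consists of the points
\[
z_j=\exp\left\{i\Theta\left(\frac{j-1+t}{n}\right)\right\},\qquad j=1,\dots,n,
\]
where $t$ is uniformly distributed on $[0,1)$. It satisfies
\be\label{marg}
\Ex\,\frac1n\sum_{j=1}^n\de_{z_j}=\nu.
\ee

\noindent{\bf Lemma 8.}
{\it Any random points $z_1,\dots,z_n\in\T$ with the property (\ref{marg}) satisfy
\be\label{sce}
\Ex\ln\frac{n^n}{|\Delta(z)|^2}\ge W_n(\nu).
\ee
Equality holds for the quantile configuration. Both sides may be infinite.}

\medskip
\noindent{\it Proof.}
Write $d\kappa=d\theta\,dr/(4\sin^2(r/2))$ for the measure on arcs $A=A_{\theta,r}$ in (\ref{W}).
The function $f(s)=-\ln\sin(s/2)$ satisfies $f(\pi)=f'(\pi)=0$ and $f''(s)=1/(4\sin^2(s/2))$.
Therefore
\[
f(s)=\int_0^\pi\frac{(r-s)_+}{4\sin^2(r/2)}\,dr,\qquad 0\le s\le\pi .
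\]
Let $z,\ze$ be at angular distance $s$. Then $f(s)=\ln(2/|z-\ze|)$, and $(r-s)_+$ is the measure
of the set of $\theta$ for which $A_{\theta,r}$ contains both points. Summing over ordered pairs,
we obtain
\be\label{crof}
\ln\frac{2^{n(n-1)}}{|\Delta(z)|^2}=\int N(A)(N(A)-1)\,d\kappa(A)=\int\psi(N(A))\,d\kappa(A),
\ee
where $N(A)$ is the number of indices $j$ with $z_j\in A$. By (\ref{marg}), $\Ex N(A)=n\nu(A)$.
Since $\psi$ is convex and nonnegative,
\be\label{yam}
\Ex\ln\frac{2^{n(n-1)}}{|\Delta(z)|^2}\ge\int\psi(n\nu(A))\,d\kappa(A).
\ee

Now take the quantile configuration. The preimage of $A$ under $u\mapsto e^{i\Theta(u)}$ is an arc of
$\mathbb R/\mathbb Z$ of length $\nu(A)$. Hence, almost surely, $N(A)$ equals
$\lfloor n\nu(A)\rfloor$ or $\lceil n\nu(A)\rceil$. As $\psi$ is linear between these integers,
(\ref{yam}) is an equality.

For $\nu=m$ the quantile configuration is a regular $n$-gon, and $|\Delta|^2=n^n$. Thus
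\[
\ln\frac{2^{n(n-1)}}{n^n}=\int\psi(nm(A))\,d\kappa(A).
\]
Subtracting this from (\ref{yam}) gives both statements. $\Box$

\medskip
We now list the classical facts used below. The first is the Gibbs variational principle: for a
probability measure $\nu$ and a finite measure $\mu$ on any measurable space,
\be\label{Gibbs}
S(\nu|\mu)=\sup_{f\ {\rm bounded}}\left[\int f\,d\nu-\ln\int e^fd\mu\right].
\ee
For a real Lipschitz function $\ph$ on $\T$ with Fourier coefficients $\ph_k$, we write
\be\label{Doug}
\|\ph\|_*^2=\sum_{k=1}^\infty k|\ph_k|^2=\frac12\iint\frac{|\ph(z)-\ph(\ze)|^2}{|z-\ze|^2}\,dm(z)dm(\ze),
\ee
the second equality being Douglas' formula. Maximizing over each Fourier coefficient gives
\be\label{dual}
t^2E(\nu)=\sup_\ph\left[t\int\ph\,d(\nu-m)-\|\ph\|_*^2\right],
\ee
where $\ph$ runs over real trigonometric polynomials. Finally, the sequence
$D_n(e^\ph m)e^{-n\ph_0}$ is nondecreasing, and by the strong Szeg\H o theorem it tends to
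$\exp\|\ph\|_*^2$ (see \cite[Chapter 6]{Simon}). Hence
\be\label{Sz}
\ln D_n(e^\ph m)\le n\int\ph\,dm+\|\ph\|_*^2 .
\ee

\section{Proof of Theorem 1}
Suppose first that the support of $\mu$ has fewer than $n$ points. Then $D_n=0$. For any
$\nu\ll\mu$, two points of the quantile configuration coincide, so $W_n(\nu)=\infty$ by Lemma 8.
Thus $I_n=\infty$, and (\ref{main}) holds.

In all other cases $D_n>0$, and the orthonormal polynomials $p_0,\dots,p_{n-1}$ of $\mu$ exist. Set
\[
\ph(z)=\ln\left(\frac1n\sum_{k=0}^{n-1}|p_k(z)|^2\right).
\]
This function is bounded on $\T$, and $\int e^\ph d\mu=1$.

The leading coefficient of $p_k$ is $1/e_k$. Hadamard's inequality therefore gives, for all
$z\in\T^n$,
\[
|\Delta(z)|^2=D_n\,\bigl|\det(p_{k-1}(z_j))_{j,k=1}^n\bigr|^2\le D_n\,n^n\exp\sum_{j=1}^n\ph(z_j).
\]
Take logarithms and average over the quantile configuration of an arbitrary $\nu$.
By the equality case of Lemma 8 and by (\ref{Gibbs}),
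\[
-\ln D_n\le W_n(\nu)+n\int\ph\,d\nu\le W_n(\nu)+nS(\nu|\mu).
\]
This is the left inequality in (\ref{main}).

For the right one, let $z_1,\dots,z_n$ have the law
\be\label{P}
dP=\frac{|\Delta(z)|^2}{n!\,D_n}\prod_{j=1}^nd\mu(z_j).
\ee
By orthonormality, each $z_j$ has the law $\nu=e^\ph\mu$, and so $S(\nu|\mu)=\int\ph\,d\nu$.
We apply (\ref{Gibbs}) on $\T^n$ with $f=\sum_j\ph(z_j)$, and then (\ref{sce}):
\[
nS(\nu|\mu)\le S(P|\mu^{\otimes n})=\Ex\ln|\Delta|^2-\ln(n!D_n)\le\ln\frac{n^n}{n!}-W_n(\nu)-\ln D_n .
\]
This completes the proof of (\ref{main}). Outside the Szeg\H o class, $-n^{-1}\ln D_n\to\infty$ by
(\ref{sum}), and (\ref{mainas}) follows. $\Box$

\section{Densities in $L^p$. Proof of Theorem 3.}
Let $P_0$ be the law (\ref{P}) for $\mu=m$, and let $\Ex_0$ be the corresponding expectation.
One half of the theorem holds for all measures.

\medskip
\noindent{\bf Lemma 9.}
{\it For every $\mu$ and $n\ge1$, we have $-\ln D_n(\mu)\le n\Lambda_n(\mu)$.}

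\medskip
\noindent{\it Proof.}
Let $\nu=g\mu$ have finite energy and entropy, and let $\tau(e^{2\pi iu})=e^{i\Theta(u)}$, where
$\Theta$ is the quantile function of $\nu$. Restrict the integral (\ref{D}) to the set where all
$g(z_j)>0$. Since $\tau$ maps $m$ to $\nu$,
\[
D_n(\mu)\ge\frac1{n!}\int|\Delta(z)|^2\prod_{j=1}^n\frac{d\nu(z_j)}{g(z_j)}
=\Ex_0\left[\prod_{j\ne k}\frac{|\tau(z_j)-\tau(z_k)|}{|z_j-z_k|}\prod_{j=1}^n\frac1{g(\tau(z_j))}\right].
\]
Under $P_0$, each point has the law $m$. The two-point correlation function, at angular separation
$2\pi s$, is $R(s)=n^2-\sin^2(\pi ns)/\sin^2(\pi s)$. By Jensen's inequality,
\[
-\ln D_n(\mu)\le nS(\nu|\mu)+\int_0^1R(s)G(s)\,ds,\qquad
G(s)=\int_0^1\ln\frac{\sin\pi s}{\sin\frac12(\Theta(u+s)-\Theta(u))}\,du .
\]
The function $u\mapsto\frac12(\Theta(u+s)-\Theta(u))$ takes values in $[0,\pi]$ and has mean $\pi s$.
Since $\ln\sin$ is concave on this interval, $G(s)\ge0$. Moreover,
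$\int_0^1G\,ds=E(\nu)-E(m)=E(\nu)$. As $R\le n^2$, we obtain
$-\ln D_n(\mu)\le nS(\nu|\mu)+n^2E(\nu)$. $\Box$

\medskip
Now let $d\mu=w\,dm$ with $0<\|w\|_p\le1$. Let $P$ be given by (\ref{P}), and let $\nu=\rho\,m$ be the law
of one point under $P$. Since $\rho/w$ is bounded, the functions $\rho\ln\rho$ and $\rho\ln w$ are
integrable. From $dP/dP_0=D_n(\mu)^{-1}\prod_jw(z_j)$ we have
\be\label{SP}
-\ln D_n(\mu)=S(P|P_0)-n\int\rho\ln w\,dm.
\ee
By (\ref{Gibbs}), for any bounded real $\ph$,
\[
S(P|P_0)\ge n\int\ph\,d\nu-\ln D_n(e^\ph m).
\]
We estimate the last determinant in two ways. First, (\ref{Sz}) and (\ref{dual}) give
$S(P|P_0)\ge n^2E(\nu)$. Second, $D_n(e^\ph m)\le(\int e^\ph dm)^n$ by Hadamard's inequality, so
(\ref{Gibbs}) gives $S(P|P_0)\ge n\int\rho\ln\rho\,dm$.

Insert these two bounds in (\ref{SP}) with the weights $c=c_p$ and $1-c$, respectively:
\[
-\frac1n\ln D_n(\mu)\ge c\,[\,nE(\nu)+S(\nu|\mu)\,]+\int\rho\,[(1-2c)\ln\rho-(1-c)\ln w]\,dm .
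\]
The last integral is nonnegative. For $p=\infty$ this is because $c=1/2$ and $w\le1$.
For $p<\infty$ we have $1-2c=(1-c)/p$, so the integral equals $(1-2c)S(\nu|w^pm)$, and
$S(\nu|w^pm)\ge-\ln\int w^pdm\ge0$. Together with Lemma 9, this proves the first part of (\ref{Lp}).

Since $\mu(\T)\le1$, we have $S(\nu|\mu)\ge0$ for all $\nu$. Thus $\Lambda_t$ is an infimum of affine
functions of $t$ with nonnegative coefficients. It is finite, as one sees by taking $\nu$ uniform on a
set of positive measure where $w$ is bounded away from zero. Hence $\Lambda_t$ is concave and
nondecreasing, and $\Lambda_t/t$ is nonincreasing. Also, $0\le\lb_0\le\lb_1\le\cdots$.
Therefore, by (\ref{sum}),
\[
c_p\Lambda_n\le-\frac1n\ln D_n\le\lb_n\le-\frac1n\ln D_{2n}\le2\Lambda_{2n}\le4\Lambda_n.\qquad\Box
\]

\section{Zeros on porous sets. Proofs of Theorem 5 and Corollary 6.}
Write $V=h(d)$ and $w=e^{-V}$. A porous set has measure zero. The distribution of $d$ under $m$
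has a nonincreasing density, namely $1/\pi$ times the number of components of $\T\setminus Z$
longer than $2r$. Consequently, for any measurable $g\ge0$,
\be\label{scal}
\int g(Ld)\,dm\ge L^{-1}\int g(d)\,dm,\qquad L\ge1.
\ee
In particular, $m\{d<Lr\}\le L\,m\{d<r\}$.

We will also need the estimate
\be\label{por}
\int_{\{d<r\}}d\,dm\ge\frac{\alpha^2}{8}\,r\,m\{d<r\},\qquad0<r\le\pi.
\ee
To prove it, divide $\T$ into equal arcs of length between $r/4$ and $r/2$. An arc which meets
$\{d<r/2\}$ lies in $\{d<r\}$, and $d\ge\alpha r/4$ on a proportion $\alpha$ of it.
It remains to use $m\{d<r/2\}\ge m\{d<r\}/2$.

\subsection{Lower bound}
Fix $0<\eta\le1/4$ and $0<\ep\le1$. Cut each half of each component of $\T\setminus Z$ into arcs $Q$
on which $d$ runs over an interval $[r_Q,(1+\eta)r_Q]$. Thus $|Q|=\eta r_Q$. Set
\[
a_Q=\min\{h((1+\eta)r_Q),\ \ep nr_Q\},\qquad g(r)=\min\{h(r),\ \ep nr\}.
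\]
On $Q$ we have $(1+\eta)^{-2}g((1+\eta)d)\le a_Q\le V$. By (\ref{scal}),
\be\label{aQ}
\sum_Qa_Q\,m(Q)\ge(1+\eta)^{-3}\int\min\{V,\ep nd\}\,dm.
\ee

Let $\chi_Q$ be the trapezoidal function which vanishes off $Q$ and rises linearly to $1$ over a length
$\eta|Q|$ at each end. Then $\int\chi_Q\,dm=(1-\eta)m(Q)$, and by (\ref{Doug}),
$\|\chi_Q\|_*$ is bounded by a constant depending only on $\eta$. Formula (\ref{Doug}) also shows that
two nonnegative functions whose product vanishes have a nonpositive inner product.
Hence any finite sum $\ph=\sum a_Q\chi_Q$ satisfies
\[
\|\ph\|_*^2\le\sum a_Q^2\|\chi_Q\|_*^2\le C_\eta\,\ep n\sum a_Q\,m(Q)
\]
with some $C_\eta\ge1$. Choose $\ep=\eta/C_\eta$. Since $w\le e^{-\ph}$, inequality (\ref{Sz}) gives
\[
-\frac1n\ln D_n\ge\int\ph\,dm-\frac{\|\ph\|_*^2}{n}\ge(1-2\eta)\sum a_Q\,m(Q).
\]
Exhausting the family of arcs and using (\ref{aQ}), we obtain
\be\label{low}
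-\frac1n\ln D_n\ge\frac{1-2\eta}{(1+\eta)^3}\int\min\{V,\ep nd\}\,dm.
\ee
In addition,
\[
-\frac1n\ln D_n\ge-\ln\int w\,dm\ge\int(1-w)\,dm\ge\frac12\int\min\{V,1\}\,dm.
\]
Now $\min\{V,1+nd\}\le\min\{V,1\}+\ep^{-1}\min\{V,\ep nd\}$. Taking $\eta=1/4$, we conclude that
$-n^{-1}\ln D_n\ge cJ(n)$ with an absolute constant $c>0$.

\subsection{Upper bound}
In this subsection, $C$ denotes constants which depend only on $\alpha$.
Let $\de=\sup\{r:h(r)>1+nr\}$, with $\de=0$ if this set is empty. Then $h(r)\le1+n\de$ for $r>\de$, and
\[
J(n)=\int_{\{d<\de\}}(1+nd)\,dm+\int_{\{d>\de\}}V\,dm.
\]
If $\de>\alpha\pi$, then (\ref{por}) bounds $J(n)/n$ from below by a positive constant depending only
on $Z$, while $\Lambda_n\le n\Lambda_1$. We claim that, for $\de\le\alpha\pi$,
\be\label{up}
\Lambda_n\le J(n)+C\int_{\{d<\de\}}(1+nd)\,dm.
\ee

For $\de=0$, take $\nu=m$. Otherwise divide $\T$ into equal arcs $I$ of length between
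$\de/\alpha$ and $2\de/\alpha$. Call $I$ bad if it meets $\{d<\de\}$, and let $B$ be the union of the bad arcs.
By (\ref{scal}), $m(B)\le C\,m\{d<\de\}$. Let $\nu=\rho\,m$, where $\rho=1$ off $B$ and
$\rho=\alpha^{-1}1_{I'}$ on each bad arc $I$. Here $I'$ is the subarc from the definition of
porosity, so $d\ge\de$ on $I'$. It follows that
\[
S(\nu|\mu)=\int\rho\ln\rho\,dm+\int\rho V\,dm\le\int_{\{d>\de\}}V\,dm+\left(\ln\frac1\alpha+1+n\de\right)m(B).
\]

To estimate the energy, let $\ph$ be a real trigonometric polynomial with mean $\ph_I$ over $I$.
As $\nu(I)=m(I)$, and $|z-\ze|\le2\pi m(I)$ on $I\times I$, we have for a bad arc
\[
\left|\int_I\ph\,d(\nu-m)\right|\le\frac1\alpha\int_I|\ph-\ph_I|\,dm
\le C\,m(I)\left(\iint_{I\times I}\frac{|\ph(z)-\ph(\ze)|^2}{|z-\ze|^2}\,dm\,dm\right)^{1/2}.
\]
Summing over the bad arcs and using the Cauchy--Schwarz inequality, (\ref{Doug}), and (\ref{dual}), we obtain
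\[
E(\nu)\le C\sum_{I\ {\rm bad}}m(I)^2\le C\de\,m(B).
\]
Thus $\Lambda_n\le J(n)+C(1+n\de)\,m\{d<\de\}$, and (\ref{up}) follows from (\ref{por}).

The integral in (\ref{up}) is at most $J(n)$. So in all cases $\Lambda_n$ is bounded by a constant
multiple of $J(n)$. The lower bound and Theorem 3 now give (\ref{J}).

Suppose, in addition, that $J(t)\to\infty$ and $J(2t)/J(t)\to1$. As $J$ is monotone, it is slowly
varying. In particular, $J(n)=o(n)$, so $\de\le\alpha\pi$ for large $n$. The integral in (\ref{up}) is at most
$1+2(J(n)-J(n/2))=o(J(n))$. The integral in (\ref{low}) is at least $J(\ep n)-1\sim J(n)$.
Since $\eta$ is arbitrary, Lemma 9 shows that $-\ln D_n\sim nJ(n)$. By (\ref{Taub}),
$\lb_n\sim J(n)$. Theorem 5 is proved. $\Box$

\subsection{Possible rates}
Necessity in Corollary 6 follows from Theorem 3 and the concavity of $\Lambda_t$.

Conversely, let $a$ be positive and concave on $(0,\infty)$, hence nondecreasing. Normalize it by
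$a(1)=1$ and redefine $a(t)=t$ on $[0,1]$, which preserves concavity. Define $u(t)>0$ by
\[
u(t)^2=\int_0^12s\,a'(ts)\,ds=\frac1{t^2}\int_0^t2s\,a'(s)\,ds.
\]
Then $u$ is nonincreasing, $tu(t)$ is nondecreasing, and $a'\le u^2\le1$. Moreover,
\[
a(n)\le\int_0^nu^2dt=\int_0^n2\left(1-\frac sn\right)a'(s)\,ds\le2a(n).
\]
Let $\ell(r)\in[0,\infty]$ be the length of the interval $\{t>0:u(t)>r\}$, and set $h(r)=r\ell(r)$.
If $r<r'$ and $u(t)>r'$, then $u(tr'/r)\ge u(t)r/r'>r$. Hence $\ell(r)\ge(r'/r)\ell(r')$, i.e., $h$ is
nonincreasing. It vanishes for $r\ge1$. With $Z=\{1\}$,
\[
\int\min\{h(d),nd\}\,dm=\frac1\pi\int_0^1r\min\{\ell(r),n\}\,dr=\frac1{2\pi}\int_0^nu^2dt.
\]
This differs from $J(n)$ by at most $1$, and $a(n)\ge1$. By Theorem 5, the weight $w=e^{-h(d)}\le1$ has
$\lb_n\asymp a(n)$. $\Box$

\section{Minkowski's measure. Proof of Theorem 7.}
Let $\mu$ be the probability measure on $\T$ which is even in $\theta$ and is mapped to $\omega$ by
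\[
x=\sin^2(\theta/2)=(2-z-z^{-1})/4,\qquad z=e^{i\theta}.
\]
The measure $\omega$ has full support, has no atoms, and is invariant under $x\mapsto1-x$.
Thus $\mu$ is also invariant under $\theta\mapsto\pi-\theta$.

The polynomial $(-4z)^n\pi_n(x)$ is monic of degree $2n$ in $z$. On the other hand, if $\Phi$ is the
extremal monic polynomial of degree $2n-1$, then $z^{1-n}\Phi(z)+z^{n-1}\Phi(z^{-1})$ is
$(-4)^n$ times a monic polynomial of degree $n$ in $x$. Therefore
\be\label{pie}
e_{2n}(\mu)\le4^n\|\pi_n\|\le2e_{2n-1}(\mu).
\ee

We compare $\mu$ with the weight $e^{-V}$, where
\[
V=\frac{\ln2}{x(1-x)}=\frac{a}{\sin^2\theta},\qquad a=4\ln2.
\]
The following lemma is proved in the Appendix.

\medskip
\noindent{\bf Lemma 10.}
{\it For all sufficiently small $\ep>0$ there is a probability density $\rho=\rho_\ep\le4$, invariant under
$\theta\mapsto-\theta$ and $\theta\mapsto\pi-\theta$ and vanishing where $|\sin\theta|<\ep^{1/3}/2$, such that
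\be\label{v}
v(\ep):=E(\rho m)+\ep\int\frac{\rho\,dm}{\sin^2\theta}=\frac98\,\ep^{2/3}(1+o(1)),\qquad\ep\to0.
\ee
Moreover, every probability measure $\sigma$ with a bounded density satisfies
\be\label{vmin}
E(\sigma)+\int\min\left\{\frac{\ep}{\sin^2\theta},1\right\}d\sigma\ge v(\ep).
\ee}

Take $\ep=a/n$ with $n$ large. We will show that
\be\label{DM}
-\ln D_n(\mu)=n^2v(a/n)+O(n\ln^3n).
\ee

\subsection{Upper bound}
Divide $\T$ into $M=4n^2$ equal arcs $I$, starting at $z=1$. Write $\rho(I)=\int_I\rho\,dm$, and set
\[
\nu=\sum_I\frac{\rho(I)}{\mu(I)}\,\mu|_I .
\]
Corresponding points of the quantile configurations of $\nu$ and $\rho m$ lie, almost surely, in the same
arc $I$. Since $\rho\le4$, the points for $\rho m$ are at distance at least $1/n$ from each other.
So each distance for $\nu$ is at least $1-\pi/n$ times the corresponding distance for $\rho m$.
By Lemma 8, $W_n(\nu)\le W_n(\rho m)+O(n)$. Applying (\ref{sce}) to independent points with the law
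$\rho m$, we then obtain
\be\label{WM}
W_n(\nu)\le n^2E(\rho m)+O(n\ln n).
\ee

For the entropy we use $S(\nu|\mu)\le\sum_I\rho(I)\ln(1/\mu(I))$. By symmetry, it suffices to consider
the arcs in $0\le\theta\le\pi/2$ with $\rho(I)>0$. On such an arc $\sin\theta\ge cn^{-1/3}$ with $c>0$, and
the oscillation of $V$ is $O(1/n)$.

Let $k=\lceil3\log_2n\rceil$, and let $\theta$ belong to the middle third $I'$ of $I$, with $x(\theta)$ irrational.
The numbers which have the same first $k$ digits $b_1,\dots,b_k$ as $x(\theta)$ form an interval of
length at most $2^{-k}\le n^{-3}$. This interval lies in $x(I)$, and its $\omega$-measure is
$2^{-b_1-\dots-b_k}$. Since $b_1\le1/x$ and $\mu(I)=\omega(x(I))/2$,
\be\label{muI}
\ln\frac1{\mu(I)}\le V(\theta)+(1+B(\theta))\ln2,\qquad B=b_2+\dots+b_k .
\ee

The image under $x$ of $m$ restricted to $(0,\pi/2)$ has density $O(x^{-1/2})$. Its further image under the
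Gauss map $x\mapsto\{1/x\}$ has a bounded density, because $\sum_jj^{1/2}j^{-2}<\infty$.
The Gauss map preserves the measure $dx/(1+x)$, so
\[
m\{\theta\in(0,\pi/2):b_j\ge R\}\le C/R,\qquad j\ge2,\quad R>0,
\]
with an absolute constant $C$. Hence $B\ge R$ on a subset of $(0,\pi/2)$ of measure at most $Ck^2/R$.

Let $B_I$ be the essential infimum of $B$ on $I'$. At most $3CMk^2/R$ arcs have $B_I\ge R$, so the $j$th
largest of the $B_I$ is at most $3CMk^2/j$. As $\rho(I)\le4/M$, we obtain
$\sum_I\rho(I)B_I=O(k^2\ln M)=O(\ln^3n)$. Now (\ref{muI}) gives
\[
S(\nu|\mu)\le\int V\rho\,dm+O(\ln^3n).
\]
Combining this with (\ref{WM}) and Theorem 1, we obtain the upper bound in (\ref{DM}).

\subsection{Lower bound}
Let $\ph=\min\{V,n\}$. Its Lipschitz constant is $O(n^{3/2})$. If $x\le1/2$ and $b_1=j$, then
$V\le(j+3)\ln2$. By symmetry,
\be\label{expphi}
\int e^\ph d\mu\le2\sum_{j\ge2}2^{-j}\min\{2^{j+3},e^n\}=O(n).
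\ee

Given distinct points $z_1,\dots,z_n$, let $\sigma$ be the convolution of $n^{-1}\sum_j\de_{z_j}$ with the
Poisson kernel of radius $r=1-n^{-2}$. Then $n\int\ph\,d\sigma=\sum_j\ph(z_j)+O(n^{1/2}\ln n)$.
Since $|z-r^2\ze|\ge r|z-\ze|$ for $z,\ze\in\T$,
\[
n^2E(\sigma)=-\sum_{j,l=1}^n\ln|z_j-r^2z_l|\le-\ln|\Delta(z)|^2+O(n\ln n).
\]
Thus (\ref{vmin}) gives, uniformly in $z\in\T^n$,
\[
|\Delta(z)|^2\le\exp\Bigl\{-n^2v(a/n)+\sum_{j=1}^n\ph(z_j)+O(n\ln n)\Bigr\}.
\]
Substituting this into (\ref{D}) and using (\ref{expphi}), we obtain the lower bound in (\ref{DM}).

By (\ref{DM}) and (\ref{v}), $-\ln D_n\sim\frac98a^{2/3}n^{4/3}$. Hence
$\lb_n\sim\frac32a^{2/3}n^{1/3}$ by (\ref{Taub}). Finally, (\ref{pie}) gives
$\ln(4^n\|\pi_n\|)\sim-\frac34a^{2/3}(2n)^{1/3}$, which is (\ref{Mink}). $\Box$

\section{Appendix}
We prove Lemma 10 by exhibiting the equilibrium measure. Define $\beta>0$ by
$\beta^3=\ep\sqrt{1+\beta^2}$, so that $\beta\sim\ep^{1/3}$ as $\ep\to0$. The function
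$t=i(z^2+1)/(z^2-1)$ maps the unit disk into $\Im t<0$, and $t=\cot\theta$ on $\T$. Set
\[
F(z)=F_1(z)-2i\ep\,t(1+t^2),\qquad
F_1(z)=\frac{1+2\beta^2+2\beta^2t^2}{\sqrt{1+\beta^2}}\sqrt{1-\beta^2t^2},
\]
with the principal branch of the root. As $t\to\infty$ in the lower half-plane,
\[
\sqrt{1-\beta^2t^2}=i\beta t-\frac{i}{2\beta t}+O(t^{-3}),
\]
and therefore $F=O(1/t)$. Thus $F$ is analytic in the disk and continuous up to the boundary.
At $z=0$ we have $t=-i$ and $F=1$. Hence
\[
\rho=\Re F|_\T=\frac{1+2\beta^2+2\beta^2t^2}{\sqrt{1+\beta^2}}\sqrt{(1-\beta^2t^2)_+}
\]
is a probability density, and $F=1+2\sum_{k\ge1}\rho_kz^k$. For small $\ep$, the bound, the symmetries, and
the vanishing stated in the lemma can be read off from this formula.

The potential $U(z)=-\int\ln|z-\ze|\,\rho(\ze)\,dm(\ze)$ equals $\Re\sum_{k\ge1}\rho_kz^k/k$ on $\T$, so
$2\,dU/d\theta=-\Im F$. Consequently,
\[
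\frac{d}{d\theta}\left(2U+\frac\ep{\sin^2\theta}\right)=-\Im F_1 .
\]
The right-hand side vanishes for $|t|\le1/\beta$ and has the sign of $-t$ for $|t|>1/\beta$.
Using also the symmetry $\theta\mapsto\theta+\pi$, we conclude that
\be\label{EL}
2U+\frac\ep{\sin^2\theta}\ge L\quad\mbox{on }\T,\qquad L=2U(i)+\ep,
\ee
with equality on the support of $\rho$. Integrating the equality against $\rho m$ gives
$v(\ep)=L-E(\rho m)$.

As $\ep\to0$, $\rho\to1$ in $L^2(m)$, and hence $U\to0$ uniformly. It follows that $v(\ep)\to0$, and that
$L-2U\le1$ for small $\ep$. Together with (\ref{EL}), this shows that the left-hand side of
(\ref{vmin}) is at least
\[
E(\sigma)+\int(L-2U)\,d\sigma=\sum_{k=1}^\infty\frac{|\sigma_k-\rho_k|^2}{k}+L-E(\rho m)\ge v(\ep).
\]

It remains to evaluate $v$. Substituting $t=\cot\theta$, we find
\[
g(\ep):=\int\frac{\rho_\ep\,dm}{\sin^2\theta}=\frac1\pi\int_{-1/\beta}^{1/\beta}\rho_\ep\,dt
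=\frac{3+4\beta^2}{4\beta\sqrt{1+\beta^2}}\sim\frac34\,\ep^{-1/3}.
\]
Inequality (\ref{vmin}) with $\sigma=\rho_{\ep'}m$ gives $v(\ep)\le v(\ep')+(\ep-\ep')g(\ep')$ for all small
$\ep,\ep'$. Since $g$ is continuous, $v'=g$. Integrating from $0$, we obtain (\ref{v}). $\Box$

\begin{thebibliography}{99}
\bibitem{AS} S. Armstrong, S. Serfaty. Thermal approximation of the equilibrium measure and obstacle
problem. Ann. Fac. Sci. Toulouse Math. 31 (2022).

\bibitem{BGT} N. Babayan, M. Ginovyan, M. Taqqu. Extensions of Rosenblatt's results on the asymptotic
behavior of the prediction error for deterministic stationary sequences. J. Time Series Anal. 42 (2021).

\bibitem{BKS1} A. Borichev, A. Kononova, M. Sodin. Notes on the Szeg\H o minimum problem. I. Measures with
deep zeroes. Israel J. Math. 240 (2020); arXiv:1902.00874.

\bibitem{BKS2} A. Borichev, A. Kononova, M. Sodin. Notes on the Szeg\H o minimum problem. II. Singular
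measures. Israel J. Math. 240 (2020).

\bibitem{CDD} M. Colombo, L. De Pascale, S. Di Marino. Multimarginal optimal transport maps for
one-dimensional repulsive costs. Canad. J. Math. 67 (2015).

\bibitem{DV} Z. Dresse, W. Van Assche. Orthogonal polynomials for Minkowski's question mark function.
J. Comput. Appl. Math. 284 (2015).

\bibitem{Jo} K. Johansson. On Szeg\H o's asymptotic formula for Toeplitz determinants and generalizations.
Bull. Sci. Math. 112 (1988).

\bibitem{KW} J. Kiefer, J. Wolfowitz. The equivalence of two extremum problems. Canad. J. Math. 12 (1960).

\bibitem{LL} E. Levin, D. S. Lubinsky. Orthogonal polynomials for exponential weights. Springer, 2001.

\bibitem{M} G. Mantica. Minkowski's question mark measure. J. Approx. Theory 222 (2017).

\bibitem{MT} G. Mantica, V. Totik. Regularity of Minkowski's question mark measure, its inverse and a class
of IFS invariant measures. J. London Math. Soc. 99 (2019).

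\bibitem{N} A. Nikolov. Randomized rounding for the largest simplex problem. Proc. 47th ACM Symposium on
Theory of Computing, 2015.

\bibitem{R} M. Rosenblatt. Some purely deterministic processes. J. Math. Mech. 6 (1957).

\bibitem{Se} M. Seidl. Strong-interaction limit of density-functional theory. Phys. Rev. A 60 (1999).

\bibitem{Simon} B. Simon. Orthogonal polynomials on the unit circle. Part 1. AMS, 2005.

\bibitem{ST} H. Stahl, V. Totik. General orthogonal polynomials. Cambridge Univ. Press, 1992.

\bibitem{W} H. Widom. The strong Szeg\H o limit theorem for circular arcs. Indiana Univ. Math. J. 21 (1971).

\bibitem{Y} M. Yamada. Geometrical study of the pair distribution function in the many-body problem.
Progr. Theoret. Phys. 25 (1961).
\end{thebibliography}
\end{document}
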